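\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Composition operators]{Boundedness and compactness of composition operators on unitarily invariant spaces of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47B33; Secondary 46E22, 15B48}

\begin{abstract}
Let $\Phi$ be a non-constant entire function with non-negative Taylor coefficients, and let $\HH_\Phi(E)$ be the space with reproducing kernel $\Phi(\langle z,w\rangle)$ over a Hilbert space $E$. We characterize the bounded and the compact composition operators on $\HH_\Phi(E)$ for every $\Phi$ and every $E$. An explicit expression gives the norm up to an absolute constant. This extends theorems of Le and of Stochel and Stochel, which treat the case $\Phi=\exp$ and the case of linear symbols.
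\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Let $\mathcal F$ be the class of non-constant entire functions whose Taylor coefficients at $0$ are non-negative. For $\Phi\in\mathcal F$ and a non-zero complex Hilbert space $E$, we write $\HH_\Phi(E)$ for the Hilbert space of functions on $E$ with reproducing kernel $\Phi(\langle z,w\rangle)$. The choice $\Phi=\exp$ gives the Segal-Bargmann space, and the choice $E=\mathbb C$ gives all weighted Hardy spaces of entire functions. We ask which mappings $\varphi$ induce a bounded or a compact composition operator $C_\varphi f=f\circ\varphi$.

Carswell, MacCluer and Schuster \cite{CMS} answered this question for $\Phi=\exp$ and $E=\mathbb C^n$. Le \cite{Le} removed the restriction on the dimension, and Stochel and Stochel \cite{SS} obtained the boundedness criterion independently.

\begin{theorem}[Le; Stochel and Stochel]\label{T:Le}
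The operator $C_\varphi$ is bounded on $\HH_{\exp}(E)$ if and only if $\varphi(z)=Az+b$ with $\|A\|\le1$ and $A^*b\in\operatorname{ran}(I-A^*A)^{1/2}$. In that case $\|C_\varphi\|^2=\sup_z\exp(\|\varphi(z)\|^2-\|z\|^2)$.
\end{theorem}

For general $\Phi\in\mathcal F$, it is shown in \cite{SS} that a holomorphic symbol of a bounded composition operator is affine, and boundedness is characterized there when $b=0$. Further criteria in finite dimensions can be found in \cite{AA,CCG,DK,DKL}. We know of no earlier explicit criterion for $b\ne0$ that holds for all $\Phi$ and $E$. The obvious extension of Theorem \ref{T:Le} is false: boundedness of $\Phi(\|\varphi(z)\|^2)/\Phi(\|z\|^2)$ does not suffice, even when $E=\mathbb C$ (Section \ref{SS:kernels}).

We give such a criterion, and we allow the operator to act between two different spaces. Throughout the paper,
\[
\Phi(t)=\sum_{m\ge0}\alpha_mt^m\quad\text{and}\quad\Psi(t)=\sum_{n\ge0}\beta_nt^n
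\]
belong to $\mathcal F$, and $\varphi(z)=Az+b$, where $A:E\to F$ is a bounded operator between non-zero Hilbert spaces and $b\in F$. For a unit vector $y\in E$, put $\sigma=\|Ay\|^2$ and $\gamma=|\langle Ay,b\rangle|$. Let $G_y(i,n)$ be the coefficient of $\zeta^i\eta^n$ in $\Phi(\|b\|^2+\gamma\zeta+\gamma\eta+\sigma\zeta\eta)$, that is,
\begin{equation}\label{E:G}
G_y(i,n)=\sum_{l=0}^{\min(i,n)}\frac{\Phi^{(i+n-l)}(\|b\|^2)\,\sigma^l\,\gamma^{i+n-2l}}{l!\,(i-l)!\,(n-l)!}.
\end{equation}
With the conventions $0^0=1$, $0/0=0$ and $t/0=\infty$ for $t>0$, we define
\begin{equation}\label{E:B}
B_i(y)=\sum_{n\ge i}\frac{G_y(i,n)^2}{\beta_n\,G_y(i,i)},\qquad B(\varphi)=\sup_{i\ge0}\ \sup_{\|y\|=1}B_i(y).
\end{equation}
We set $\|C_\varphi\|=\infty$ if $C_\varphi$ does not map $\HH_\Phi(F)$ boundedly into $\HH_\Psi(E)$. Our first main result is the following.

\begin{theorem}\label{T:bounded}
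There is an absolute constant $\kappa$ such that, for all $\Phi,\Psi,E,F,A,b$ as above, the operator $C_\varphi:\HH_\Phi(F)\to\HH_\Psi(E)$ satisfies
\[
B(\varphi)\le\|C_\varphi\|^2\le\kappa\,B(\varphi).
\]
For $\dim E=1$ the best constant is $4$.

In particular, a holomorphic mapping $\varphi:E\to E$ induces a bounded operator on $\HH_\Phi(E)$ if and only if it is affine and $B(\varphi)<\infty$, where $B(\varphi)$ is computed with $\Psi=\Phi$.
\end{theorem}

The theorem can be read as a testing condition. In place of the reproducing kernels, one uses their directional derivatives at the single point $\varphi(0)$.

\begin{corollary}\label{C:test}
For $u\in F$ and $n\ge0$, let $k_{u,n}(w)=\langle w,u\rangle^n\,\Phi^{(n)}(\langle w,b\rangle)$. If $\|k_{u,n}\circ\varphi\|\le M\|k_{u,n}\|$ for all $u$ and $n$, then $\|C_\varphi\|\le\sqrt\kappa\,M$.
\end{corollary}

Our second main result concerns compactness and the essential norm $\|C_\varphi\|_e$.

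\begin{theorem}\label{T:compact}
Put $B_\infty(\varphi)=\limsup_{i\to\infty}\sup_{\|y\|=1}B_i(y)$. The operator $C_\varphi:\HH_\Phi(F)\to\HH_\Psi(E)$ is compact if and only if $A$ is compact, $B(\varphi)<\infty$ and $B_\infty(\varphi)=0$. If $A$ is compact and $B(\varphi)<\infty$, then
\[
B_\infty(\varphi)\le\|C_\varphi\|_e^2\le\kappa\,B_\infty(\varphi).
\]
\end{theorem}

As an application, Theorem \ref{T:scale} places the range condition of Theorem \ref{T:Le} at the end of a continuous scale of conditions on $b$. Unlike Theorem \ref{T:Le}, our results give the norm only up to a constant, and we do not determine the best constant when $\dim E\ge2$.

The proof has two parts. The matrix $G_y$ is totally positive of order two, so the Vinogradov-Senichkin argument (see \cite{Nik}) estimates the norm along each complex line. The resulting condition resembles Muckenhoupt's condition for Hardy's inequality \cite{Muck}. The main work is then to show that the norm of $C_\varphi$ is controlled by the restrictions of $\varphi$ to lines through the origin, with a constant independent of all the data.

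We write $X\lesssim Y$ if $X$ is at most an absolute constant times $Y$.

\section{Composition operators on $\HH_\Phi(E)$}

\subsection{The spaces}
As in \cite{Le}, $E^n$ denotes the symmetric part of $E^{\otimes n}$, and $z^n=z\otimes\cdots\otimes z$. The orthogonal projection onto symmetric tensors is denoted by $\Sym$. The space $\HH_\Phi(F)$ consists of the functions
\begin{equation}\label{E:f}
f(w)=\sum_m\alpha_m\langle w^m,u_m\rangle,\qquad u_m\in F^m,\qquad \|f\|^2=\sum_m\alpha_m\|u_m\|^2<\infty.
\end{equation}
Likewise, a series $g(z)=\sum_n\langle z^n,v_n\rangle$ with $v_n\in E^n$ belongs to $\HH_\Psi(E)$ exactly when $\|g\|^2=\sum_n\|v_n\|^2/\beta_n$ is finite. Let $Q_Ng$ be the series obtained by deleting the terms with $n<N$.

\subsection{Composition operators}
The first lemma is from \cite{SS}. We include a short proof.

\begin{lemma}\label{L:affine}
If $\varphi:E\to E$ is holomorphic and $C_\varphi$ is bounded on $\HH_\Phi(E)$, then $\varphi(z)=Az+b$ with $A$ bounded.
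\end{lemma}

\begin{proof}
Applying $C_\varphi^*$ to the kernel at $z$ gives $\Phi(\|\varphi(z)\|^2)\le\|C_\varphi\|^2\Phi(\|z\|^2)$. For $t,L\ge1$ we have
\[
\Phi(Lt)\ge L(\Phi(t)-\Phi(0))\ge L\big(1-\Phi(0)/\Phi(1)\big)\Phi(t).
\]
Hence $\|\varphi(z)\|^2\le L\max(1,\|z\|^2)$ for a large enough $L$. Cauchy's estimates finish the proof.
\end{proof}

From now on $\varphi(z)=Az+b$. For a finitely supported sequence $\xi=(\xi_n)$ with $\xi_n\in E^n$, put
\[
T_m\xi=\sum_{n\le m}\binom mn\Sym\big(b^{m-n}\otimes A^{\otimes n}\xi_n\big)\in F^m.
\]
The next lemma is a version of Nordgren's criterion \cite{Nord}.

\begin{lemma}\label{L:form}
The norm $\|Q_NC_\varphi\|\in[0,\infty]$ is the least $M$ such that
\begin{equation}\label{E:form}
\sum_m\alpha_m\|T_m\xi\|^2\le M^2\sum_n\beta_n\|\xi_n\|^2
\end{equation}
for all finitely supported $\xi$ with $\xi_n=0$ for $n<N$.
\end{lemma}

\begin{proof}
Take $f$ as in \eqref{E:f} and expand $(Az+b)^m$ by the binomial theorem. The resulting double series converges absolutely because $\Phi$ is entire. We get $f\circ\varphi=\sum_n\langle z^n,v_n\rangle$, where
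\begin{equation}\label{E:dual}
\sum_n\langle\xi_n,v_n\rangle=\sum_m\alpha_m\langle T_m\xi,u_m\rangle.
\end{equation}
Now $\|Q_N(f\circ\varphi)\|\le M$ if and only if the left side has modulus at most $M(\sum\beta_n\|\xi_n\|^2)^{1/2}$ for all $\xi$ as in the statement. Take the supremum over $\|f\|\le1$.
\end{proof}

Let $y$ be a unit vector. Multiplying $y$ by a unimodular constant does not change $G_y$, so we always arrange that $\langle Ay,b\rangle\ge0$. Regard $y^n$ as a sequence with one non-zero term. Since $\varphi(\zeta y)^m=\sum_n\zeta^nT_my^n$, the number $g_m(i,n)=\langle T_my^i,T_my^n\rangle$ is the coefficient of $\zeta^i\eta^n$ in $(\|b\|^2+\gamma\zeta+\gamma\eta+\sigma\zeta\eta)^m$. Thus $G_y=\sum_m\alpha_mg_m$ is positive semi-definite. For $\xi_n=c_ny^n$ with $c_n\ge0$, inequality \eqref{E:form} reads
\begin{equation}\label{E:line}
\sum_{i,n}G_y(i,n)c_ic_n\le M^2\sum_n\beta_nc_n^2.
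\end{equation}
Let $M_N(y)$ be the least $M$ for which \eqref{E:line} holds for all finitely supported non-negative $c$ vanishing below $N$. Then $M_N(y)\le\|Q_NC_\varphi\|$. Equality holds if $\dim E=1$, because $G_y$ has non-negative entries.

\section{Boundedness of composition operators}

\subsection{The estimate on a line}
Fix $y$ and write $G=G_y$. The second half of the next proof is a standard composition argument from total positivity \cite{Karlin}.

\begin{lemma}\label{L:TP}
If $i\le j\le n$, then $G(i,n)G(j,j)\le G(i,j)G(j,n)$.
\end{lemma}

\begin{proof}
If $\gamma=0$, then $G$ is diagonal and the claim is clear. Let $\gamma>0$, and let $d\le\infty$ be the degree of $\Phi$. Then $G(k,j)>0$ exactly when $k,j\le d$, so we may assume $n\le d$. It is enough to show that $G(k+1,j)/G(k,j)$ is non-decreasing in $j$ for $k,j\le d$. Multiplying these ratios over $j\le k<n$ then gives $G(n,i)/G(j,i)\le G(n,j)/G(j,j)$.

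For $m\ge\max(k,j)$, put $\rho(m,k,j)=g_m(k+1,j)/g_m(k,j)$. We have
\[
\sum_kg_m(k,j)\zeta^k=\binom mj(\gamma+\sigma\zeta)^j(\|b\|^2+\gamma\zeta)^{m-j}.
\]
So $\rho(m,k,j)=e_{k+1}/e_k$, where the $e_k$ are the elementary symmetric functions of $j$ copies of $\sigma/\gamma$ and $m-j$ copies of $\gamma/\|b\|^2$. As a function of one of the variables $t\ge 0$, this quotient has the form $(e'_{k+1}+te'_k)/(e'_k+te'_{k-1})$. It is non-decreasing in $t$ by Newton's inequality $(e'_k)^2\ge e'_{k+1}e'_{k-1}$. Increasing $m$ by one raises a variable from $0$ to $\gamma/\|b\|^2$. Increasing $j$ by one raises a variable from $\gamma/\|b\|^2$ to $\sigma/\gamma\ge\gamma/\|b\|^2$. Hence $\rho$ is non-decreasing in both $m$ and $j$.

Fix $k$ and consider the probabilities $\mu_j(m)=\alpha_mg_m(k,j)/G(k,j)$. Since $g_m$ is symmetric, $\mu_{j+1}(m)/\mu_j(m)$ is a constant multiple of $\rho(m,j,k)$, which is non-decreasing in $m$. Chebyshev's inequality for monotone functions gives
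\begin{align*}
\frac{G(k+1,j)}{G(k,j)}&=\sum_m\mu_j(m)\rho(m,k,j)\le\sum_m\mu_{j+1}(m)\rho(m,k,j)\\
&\le\sum_m\mu_{j+1}(m)\rho(m,k,j+1)=\frac{G(k+1,j+1)}{G(k,j+1)}.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{P:line}
We have $\sup_{i\ge N}B_i(y)\le M_N(y)^2\le4\sup_{i\ge N}B_i(y)$.
\end{proposition}

\begin{proof}
Let $i\ge N$, and let $c\ge0$ be finitely supported in $[i,\infty)$. The Cauchy-Schwarz inequality for $G$ gives
\[
\Big(\sum_nG(i,n)c_n\Big)^2\le G(i,i)\,M_N(y)^2\sum_n\beta_nc_n^2.
\]
Taking the supremum over $c$ proves the first inequality.

For the second, let $B=\sup_{i\ge N}B_i(y)<\infty$ and $\varepsilon>0$. On a finite set of indices $n\ge N$ with $G(n,n)>0$, consider the matrix
\[
H(i,n)=G(i,n)(\beta_i+\varepsilon)^{-1/2}(\beta_n+\varepsilon)^{-1/2}.
\]
Let $V$ be its upper triangular part, including the diagonal. For $i\le j$, Lemma \ref{L:TP} gives
\[
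(VV^*)(i,j)=\sum_{n\ge j}H(i,n)H(j,n)\le\frac{H(i,j)}{H(j,j)}\sum_{n\ge j}H(j,n)^2\le B\,H(i,j).
\]
All entries are non-negative, so $\|V\|^2\le B\|H\|\le2B\|V\|$. Therefore $\|H\|\le4B$. Now let $\varepsilon\to0$.
\end{proof}

\subsection{Binomial distributions}
For $0<x<1$ and $0\le r\le n$, put
\begin{gather*}
\pi_{n,x}(r)=\binom nrx^r(1-x)^{n-r},\qquad w_n=1+\sqrt{nx(1-x)},\\
D_{n,x}(r)=r\log\frac r{nx}+(n-r)\log\frac{n-r}{n(1-x)}\ \ge0,
\end{gather*}
with $D_{0,x}=0$. We set $\pi_{n,x}(r)=0$ for $r>n$.

\begin{lemma}\label{L:binom}
We have $\pi_{n,x}(r)\,e^{D_{n,x}(r)/2}\lesssim w_n^{-1}\exp\big(-|r-nx|/(5w_n)\big)$.
\end{lemma}

\begin{proof}
We may assume $n\ge1$. Put $t=|r-nx|/w_n$ and $w'=1+\sqrt{r(n-r)/n}$. Stirling's formula gives $\pi_{n,x}(r)\lesssim e^{-D_{n,x}(r)}/w'$. The function $u\mapsto u(n-u)/n$ is $1$-Lipschitz on $[0,n]$. Hence $w_n\le w'+\sqrt{tw_n}\le w'+(t+w_n)/2$, and so $w_n\le(2+t)w'$.

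As a function of a real variable $u$, $D_{n,x}$ vanishes together with its derivative at $nx$. Between $nx$ and $r$ its second derivative $n/(u(n-u))$ is at least $1/(w_n^2(1+t))$. Thus $D_{n,x}(r)\ge t^2/(2+2t)\ge(t-1)/2$. The lemma follows because $(2+t)e^{-t/4}\lesssim e^{-t/5}$.
\end{proof}

Put $h(n)=nx/w_n$, and divide the non-negative integers into the possibly empty intervals
\[
I_l=\{n:\ l\le4h(n)<l+1\},\qquad l\ge0.
\]
These intervals depend on $x$.

\begin{lemma}\label{L:cells}
If $n\in I_0$, then $nx<1/2$. If $l\ge1$, $n\in I_l$ and $n_0=\min I_l$, then $n<4n_0$, $w_{n_0}\le w_n\le2w_{n_0}$ and $(n-n_0)x\le w_{n_0}$.
\end{lemma}

\begin{proof}
The first claim follows from $4nx<1+\sqrt{nx}$. For $l\ge1$ we have $h(n)<2h(n_0)$. Since $h(t)/\sqrt t$ is increasing, $n<4n_0$, and hence $w_n\le2w_{n_0}$. Finally $h'(t)\ge x/(2w_t)$, so $(n-n_0)x\le2w_n(h(n)-h(n_0))\le w_n/2$.
\end{proof}

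\subsection{Reduction to lines}
In this subsection we assume $\|b\|=1$. Let $P$ be the orthogonal projection of $F$ onto $\mathbb Cb$, and let $P^\perp=I-P$. Define $\Omega\subset[0,\infty)^2$ as the closure of
\[
\big\{(\|PAy\|^2,\|P^\perp Ay\|^2):\ \|y\|=1\big\}.
\]
This set is compact, and it is convex by the Toeplitz-Hausdorff theorem.

Let $\Pi_{n,r}$ be the coefficient of $t^r$ in $(P+tP^\perp)^{\otimes n}$. For fixed $n$ these are mutually orthogonal projections with sum $I$. Given $\xi$, we can write
\[
\Pi_{n,r}A^{\otimes n}\xi_n=\binom nr\Sym(b^{n-r}\otimes f_{n,r}),\qquad f_{n,r}\in(b^\perp)^r.
\]
For $f\in(b^\perp)^r$ we have $\|\Sym(b^{n-r}\otimes f)\|^2=\binom nr^{-1}\|f\|^2$. It follows that
\begin{equation}\label{E:fnr}
\|\Pi_{n,r}A^{\otimes n}\xi_n\|^2=\binom nr\|f_{n,r}\|^2
\end{equation}
and
\begin{equation}\label{E:Tm}
\|T_m\xi\|^2=\sum_{r\le m}\binom mr^{-1}\Big\|\sum_n\binom mn\binom nrf_{n,r}\Big\|^2.
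\end{equation}
For a non-negative array $v=(v_{n,r})$, put
\[
Z_{m,r}[v]=\binom mr^{-1/2}\sum_n\binom mn\binom nrv_{n,r}.
\]
We write $Z_{m,r}(\xi)$ when $v_{n,r}=\|f_{n,r}\|$. For $\omega=(p,q)\in\Omega$ and a non-negative sequence $c$, we write $Z^\omega_{m,r}(c)$ when $v_{n,r}=c_np^{(n-r)/2}q^{r/2}$. By \eqref{E:Tm},
\begin{equation}\label{E:Z}
\|T_m\xi\|^2\le\sum_rZ_{m,r}(\xi)^2.
\end{equation}
If $\omega$ comes from the unit vector $y$ and $\xi_n=c_ny^n$, then $f_{n,r}=c_np^{(n-r)/2}(P^\perp Ay)^r$. So the left side of \eqref{E:line} equals $\sum_m\alpha_m\sum_rZ^\omega_{m,r}(c)^2$.

The following decomposition is the key step. It does not involve $\Phi$ or $\Psi$.

\begin{proposition}\label{P:dec}
For every finitely supported $\xi$ there are finitely many points $\omega_\nu\in\Omega$ and non-negative sequences $c^\nu$ such that
\begin{itemize}
\item[(a)] $\sum_\nu(c_n^\nu)^2\lesssim\|\xi_n\|^2$ for every $n$;
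\item[(b)] $\|T_m\xi\|^2\lesssim\sum_\nu\sum_rZ_{m,r}^{\omega_\nu}(c^\nu)^2$ for every $m$.
\end{itemize}
\end{proposition}

If $PA=0$, then only the terms $f_{n,n}$ can be non-zero. If $P^\perp A=0$, then only the terms $f_{n,0}$ can be non-zero. In either case the proposition holds with $c_n=\|\xi_n\|$ and one point of $\Omega$, namely $(0,\|A\|^2)$ or $(\|A\|^2,0)$ respectively. We may therefore assume, by convexity, that $\Omega$ contains a point with both coordinates positive. We call such points positive.

For $0<x<1$, let $\omega_x=(p_x,q_x)$ be the unique positive point of $\Omega$ that maximizes
\[
\ell(x,\omega)=(1-x)\log p+x\log q.
\]
The first order condition at this maximum is
\begin{equation}\label{E:tangent}
(1-x)\frac p{p_x}+x\frac q{q_x}\le1\qquad\text{for all }(p,q)\in\Omega.
\end{equation}
The function $\psi(x)=\ell(x,\omega_x)$ is convex and bounded, so it extends continuously to $[0,1]$. For positive $\omega=(p,q)$, put
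\begin{gather*}
\Delta(x,\omega)=\psi(x)-\ell(x,\omega)\ge0,\qquad
L_{n,x,\omega}(r)=\frac{n-r}2\log\frac p{p_x}+\frac r2\log\frac q{q_x},\\
J(x,x')=\frac{\psi(x)+\psi(x')}2-\psi\Big(\frac{x+x'}2\Big).
\end{gather*}
With $\bar x=(x+x')/2$ we have
\begin{equation}\label{E:DJ}
\Delta(x,\omega_{\bar x})+\Delta(x',\omega_{\bar x})=2J(x,x').
\end{equation}
For $x<x'$ we also have $J(x,x')=\frac12\int_x^{x'}\min(t-x,x'-t)\,d\psi'(t)$. Hence $J(x,x')$ is at least the sum of the values of $J$ over any family of non-overlapping subintervals of $[x,x']$.

We identify a function $g$ on $\{0,\dots,n\}$ with the operator $\sum_rg(r)\Pi_{n,r}$. Define
\[
R_{x,\omega}=\sqrt{\frac{1-x}p}\,P+\sqrt{\frac xq}\,P^\perp,\qquad U_{n,x}=e^{-D_{n,x}/4}\,(R_{x,\omega_x}A)^{\otimes n}.
\]
By \eqref{E:tangent}, $\|R_{x,\omega_x}A\|\le1$, and so $\|U_{n,x}\|\le1$. These operators are almost orthogonal in the sense of Cotlar.

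\begin{lemma}\label{L:orth}
For $x,x'\in(0,1)$ we have $\|U_{n,x}U_{n,x'}^*\|\le3\exp(-nJ(x,x')/80)$.
\end{lemma}

\begin{proof}
Write $\bar\omega=(\bar p,\bar q)=\omega_{\bar x}$, $X=R_{x,\bar\omega}A$ and $X'=R_{x',\bar\omega}A$. By \eqref{E:tangent} at $\bar x$,
\[
X^*X+X'^*X'=2A^*R_{\bar x,\bar\omega}^2A\le2I.
\]
So the block matrix $\left(\begin{smallmatrix}XX^*&XX'^*\\X'X^*&X'X'^*\end{smallmatrix}\right)$ lies between $0$ and $2I$. Subtracting $I$ shows that $\|XX'^*\|\le1$. (This is the arithmetic-geometric mean inequality of \cite{BK}.)

Put $u=\bar p/p_x$ and $v=\bar q/q_x$. Inequality \eqref{E:tangent}, at $x$ and at $\bar x$, gives
\[
(1-x)u+xv\le1,\qquad \frac{1-\bar x}u+\frac{\bar x}v\le1.
\]
Thus $1/u\ge1-x$ and $\bar x/v\le1-(1-\bar x)(1-x)\le x+\bar x\le3\bar x$. So $v\ge1/3$, and by symmetry $u\ge1/3$.

For $t\ge1/3$, the bound $\log\sqrt t\ge1-1/\sqrt t$ gives
\[
t-1-\log t\le(\sqrt t-1)^2(1+2/\sqrt t)\le5(\sqrt t-1)^2.
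\]
Equivalently, $\sqrt t\le1+\frac25(t-1)+\frac1{10}\log t$. Applying this to $u$ and $v$, we obtain
\[
(1-x)\sqrt u+x\sqrt v\le1-\Delta(x,\bar\omega)/10.
\]
Write $L=L_{n,x,\bar\omega}$ and $D=D_{n,x}$. The weighted arithmetic-geometric mean inequality, with weights $(n-r)/n$ and $r/n$, now gives
\begin{equation}\label{E:LD}
e^{L(r)-D(r)}\le\big((1-x)\sqrt u+x\sqrt v\big)^n\le e^{-n\Delta(x,\bar\omega)/10}.
\end{equation}

Let $\tau=nJ(x,x')/20$. Split $U_{n,x}=U_1+U_2$, where $U_1=1_{\{D\le\tau\}}U_{n,x}$. Then $\|U_1\|\le1$ and $\|U_2\|\le e^{-\tau/4}$. Moreover $U_1=gX^{\otimes n}$ with $g=1_{\{D\le\tau\}}e^{L-D/4}$, and $g\le e^{\tau-n\Delta(x,\bar\omega)/10}$ by \eqref{E:LD}. Split $U_{n,x'}=U_1'+U_2'$ in the same way. By \eqref{E:DJ},
\[
\|U_1U_1'^*\|\le e^{2\tau-nJ(x,x')/5}\|XX'^*\|^n\le e^{-2\tau}.
\]
Therefore $\|U_{n,x}U_{n,x'}^*\|\le e^{-2\tau}+2e^{-\tau/4}\le3e^{-\tau/4}$.
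\end{proof}

\begin{proof}[Proof of Proposition \ref{P:dec}]
\emph{Step 1: the family.} For each $N\in\{1,2,4,\dots\}$, choose points $0=t_0<\dots<t_K=1$, depending on $N$, such that $J(t_{k-1},t_k)=1/N$ for $k<K$ and $J(t_{K-1},t_K)\le1/N$. This is possible because $\psi$ is uniformly continuous. Let $Y_{N,k}=[t_{k-1},t_k]\cap(0,1)$, and let $\omega_{N,k}$ be the point $\omega_x$ for the midpoint $x$ of this interval. The function $\Delta(\cdot,\omega_{N,k})$ is convex and non-negative, so \eqref{E:DJ} gives
\begin{equation}\label{E:close}
\Delta(x,\omega_{N,k})\le2/N\qquad\text{for }x\in Y_{N,k}.
\end{equation}
Put $a_n(x)=\|U_{n,x}\xi_n\|\le\|\xi_n\|$, and define
\[
c_n^{N,k}=\begin{cases}\sup\{a_n(x):x\in Y_{N,k}\}&\text{if }N\le n<8N,\\0&\text{otherwise.}\end{cases}
\]
We add one more index $\nu=0$. For it, $c_n^0=\|\xi_n\|$ and $\omega_0=(p_0,q_0)$ is a point of $\Omega$ with largest first coordinate. Only finitely many of these sequences are non-zero.

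\emph{Step 2: proof of \textup{(a)}.} For given $n$, at most three values of $N$ satisfy $N\le n<8N$. Fix one of them, and choose any points $x_k\in Y_{N,k}$. Then $nJ(x_k,x_{k'})\ge|k-k'|-1$. By Lemma \ref{L:orth} and Schur's test, the operator matrix $(U_{n,x_k}U_{n,x_{k'}}^*)_{k,k'}$ has norm $\lesssim1$. This matrix has the same norm as $\sum_kU_{n,x_k}^*U_{n,x_k}$. Hence $\sum_ka_n(x_k)^2\lesssim\|\xi_n\|^2$, and (a) follows.

\emph{Step 3: an identity.} We will show that, for all $m$ and all $0<\lambda<1$,
\begin{equation}\label{E:goal}
\sum_r\pi_{m,\lambda}(r)Z_{m,r}(\xi)^2\lesssim\sum_\nu\sum_r\pi_{m,\lambda}(r)Z_{m,r}^{\omega_\nu}(c^\nu)^2.
\end{equation}
Since $\int_0^1\pi_{m,\lambda}(r)\,d\lambda=1/(m+1)$ for each $r\le m$, this and \eqref{E:Z} imply (b).

Fix $m$ and $\lambda$. Let $S$ be the maximum of $\sqrt{(1-\lambda)p}+\sqrt{\lambda q}$ on $\Omega$, attained at $(p,q)$. This point is positive, because the square root has infinite slope at $0$. Put $x=\sqrt{\lambda q}/S$. The first order condition says that $(1-x)p'/p+xq'/q\le1$ for all $(p',q')\in\Omega$. By the arithmetic-geometric mean inequality, $(p,q)=\omega_x$. Thus
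\[
\sqrt{\lambda q_x}=xS,\qquad\sqrt{(1-\lambda)p_x}=(1-x)S.
\]
Set $\Lambda_n=\binom mn(1-\lambda)^{(m-n)/2}S^n$. Substituting these two relations in the definition of $Z_{m,r}[v]$, we get
\begin{equation}\label{E:identity}
\sqrt{\pi_{m,\lambda}(r)}\,Z_{m,r}[v]=\sum_n\Lambda_n\,\pi_{n,x}(r)\,\frac{v_{n,r}}{p_x^{(n-r)/2}q_x^{r/2}}.
\end{equation}
In the remaining steps $w_n$, $h$ and $I_l$ refer to this $x$.

\emph{Step 4: the left side of \eqref{E:goal}.} Put
\[
\theta_n(r)^2=e^{-D_{n,x}(r)/2}\,\pi_{n,x}(r)\,\frac{\|f_{n,r}\|^2}{p_x^{n-r}q_x^r}
\]
for $r\le n$, and $\theta_n(r)=0$ for $r>n$. By \eqref{E:fnr}, $\sum_r\theta_n(r)^2=a_n(x)^2$. By \eqref{E:identity} and Lemma \ref{L:binom},
\[
\sqrt{\pi_{m,\lambda}(r)}\,Z_{m,r}(\xi)\lesssim\sum_n\Lambda_nw_n^{-1/2}e^{-|r-nx|/(10w_n)}\theta_n(r).
\]
For $n\ge n'$ and any $r$, we have
\[
\frac{|r-nx|}{w_n}+\frac{|r-n'x|}{w_{n'}}\ge\frac{(n-n')x}{w_n}\ge h(n)-h(n').
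\]
If $n\in I_l$ and $n'\in I_{l'}$, the last quantity is at least $(|l-l'|-1)/4$. We now square, sum over $r$, and use $\sum_r\theta_n(r)\theta_{n'}(r)\le a_n(x)a_{n'}(x)$. With
\[
S_l=\sum_{n\in I_l}\Lambda_nw_n^{-1/2}a_n(x),
\]
the result is
\begin{equation}\label{E:upper}
\sum_r\pi_{m,\lambda}(r)Z_{m,r}(\xi)^2\lesssim\sum_{l,l'}e^{-|l-l'|/40}S_lS_{l'}\lesssim\sum_lS_l^2.
\end{equation}

\emph{Step 5: the right side of \eqref{E:goal}.} For each non-empty $I_l$ we find an index $\nu$ such that
\begin{equation}\label{E:lower}
S_l^2\lesssim\sum_r\pi_{m,\lambda}(r)Z_{m,r}^{\omega_\nu}(c^\nu1_{I_l})^2.
\end{equation}
This will finish the proof. Indeed, the $I_l$ are disjoint and all terms are non-negative, so $\sum_lZ_{m,r}^{\omega_\nu}(c^\nu1_{I_l})^2\le Z_{m,r}^{\omega_\nu}(c^\nu)^2$. Then \eqref{E:upper} and \eqref{E:lower} give \eqref{E:goal}.

For $l=0$ take $\nu=0$ and keep only the term $r=0$. By Lemma \ref{L:cells}, $\pi_{n,x}(0)\ge1-nx\ge1/2$ on $I_0$. Also $p_0\ge p_x$, $w_n\ge1$ and $c_n^0\ge a_n(x)$. So \eqref{E:lower} follows from \eqref{E:identity}.

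For $l\ge1$ let $n_0=\min I_l$ and $W=w_{n_0}$. Take $\nu=(N,k)$ with $N\le n_0<2N$ and $x\in Y_{N,k}$. By Lemma \ref{L:cells}, $I_l\subset[N,8N)$, so $c_n^\nu\ge a_n(x)$ on $I_l$. Fix $n\in I_l$, write $L_n=L_{n,x,\omega_\nu}$, and regard $r$ as a random variable with law $\pi_{n,x}$. By \eqref{E:close} and \eqref{E:tangent},
\[
\mathbb E L_n=-\tfrac n2\Delta(x,\omega_\nu)\ge-8,\qquad\mathbb Ee^{2L_n}\le1.
\]
Hence $\mathbb EL_n^+\le1/2$ and $\mathbb EL_n^-\le17/2$. By Markov's inequality, $L_n<-34$ has probability at most $1/4$. By Chebyshev's inequality, $|r-nx|>2w_n$ also has probability at most $1/4$. In view of Lemma \ref{L:cells}, the set $\mathcal R=\{r\ge0:|r-n_0x|\le5W\}$ therefore satisfies
\[
\sum_{r\in\mathcal R}\pi_{n,x}(r)e^{L_n(r)}\ge\tfrac12e^{-34}\qquad\text{for all }n\in I_l.
\]
It has at most $11W$ elements. By \eqref{E:identity} and the Cauchy-Schwarz inequality, the right side of \eqref{E:lower} is at least
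\[
\sum_{r\in\mathcal R}\Big(\sum_{n\in I_l}\Lambda_na_n(x)\pi_{n,x}(r)e^{L_n(r)}\Big)^2\ge\frac{e^{-68}}{44W}\Big(\sum_{n\in I_l}\Lambda_na_n(x)\Big)^2.
\]
Since $w_n\ge W$ on $I_l$, this proves \eqref{E:lower}.
\end{proof}

\subsection{Bounded composition operators}
We drop the assumption $\|b\|=1$.

\begin{proposition}\label{P:slices}
For all $N\ge0$,
\[
\sup_{\|y\|=1}M_N(y)\le\|Q_NC_\varphi\|\lesssim\sup_{\|y\|=1}M_N(y).
\]
\end{proposition}

\begin{proof}
Only the second inequality needs proof. Let $M=\sup_yM_N(y)<\infty$. If $b=0$, then $T_m\xi=A^{\otimes m}\xi_m$, and \eqref{E:line} gives $\alpha_m\|A\|^{2m}\le M^2\beta_m$ for $m\ge N$. So \eqref{E:form} holds.

If $b\ne0$, replace $\varphi$ by $\varphi/\|b\|$ and $\Phi(t)$ by $\Phi(\|b\|^2t)$. This changes neither \eqref{E:form} nor \eqref{E:line}, so we may assume $\|b\|=1$. By Fatou's lemma, \eqref{E:line} extends to every $\omega\in\Omega$ in the form
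\[
\sum_m\alpha_m\sum_rZ^\omega_{m,r}(c)^2\le M^2\sum_n\beta_nc_n^2.
\]
Let $\xi$ be finitely supported and vanish below $N$. By part (a) of Proposition \ref{P:dec}, the sequences $c^\nu$ have the same two properties. Parts (b) and (a) now give
\[
\sum_m\alpha_m\|T_m\xi\|^2\lesssim M^2\sum_\nu\sum_n\beta_n(c_n^\nu)^2\lesssim M^2\sum_n\beta_n\|\xi_n\|^2.
\]
Lemma \ref{L:form} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:bounded}]
Propositions \ref{P:line} and \ref{P:slices} give an absolute constant $\kappa$ such that
\begin{equation}\label{E:tail}
\sup_{i\ge N}\sup_{\|y\|=1}B_i(y)\le\|Q_NC_\varphi\|^2\le\kappa\sup_{i\ge N}\sup_{\|y\|=1}B_i(y)\qquad(N\ge0).
\end{equation}
The case $N=0$ is the norm estimate. If $\dim E=1$, then $\|C_\varphi\|=M_0(y)$, so Proposition \ref{P:line} gives the constant $4$. We show in Section \ref{SS:four} that it cannot be lowered. The last assertion follows from Lemma \ref{L:affine}.
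\end{proof}

\begin{proof}[Proof of Corollary \ref{C:test}]
For a unit vector $y$, the function $k=k_{Ay,i}$ has the form \eqref{E:f} with $u_m=i!\,T_my^i$. Thus $\|k\|^2=(i!)^2G_y(i,i)$. By \eqref{E:dual}, the coefficients of $k\circ\varphi$ satisfy $\langle y^n,v_n\rangle=i!\,G_y(i,n)$. Hence $\|k\circ\varphi\|^2\ge(i!)^2\sum_nG_y(i,n)^2/\beta_n$. It follows that $B(\varphi)\le M^2$.
\end{proof}

\section{Compactness of composition operators}

\begin{proof}[Proof of Theorem \ref{T:compact}]
Suppose that $A$ is compact and $C_\varphi$ is bounded. For $f$ as in \eqref{E:f}, the $n$th coefficient of $f\circ\varphi$ is $v_n=(A^*)^{\otimes n}\tilde v_n$, where $\tilde v_n$ is the $n$th coefficient of $f(b+\cdot)$. We have
\[
\|\tilde v_n\|\le\sum_m\alpha_m\binom mn\|b\|^{m-n}\|u_m\|\le\|f\|\Big(\sum_m\alpha_m\binom mn^2\|b\|^{2(m-n)}\Big)^{1/2},
\]
and the last series converges. So $(I-Q_N)C_\varphi$ is compact for every $N$, and $\|C_\varphi\|_e\le\|Q_NC_\varphi\|$. The projections $Q_N$ tend strongly to $0$, so $\|Q_NT\|\to0$ for every compact $T$. Therefore $\|C_\varphi\|_e=\lim_N\|Q_NC_\varphi\|$, and \eqref{E:tail} gives the estimate for the essential norm.

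It remains to show that $A$ is compact whenever $C_\varphi$ is. Choose $m\ge1$ with $\alpha_m>0$, and let $z_j\to0$ weakly in $F$. The functions $f_j(w)=\langle w,z_j\rangle^m$ are bounded in $\HH_\Phi(F)$ and tend to $0$ pointwise, hence weakly. The $m$th coefficient of $f_j\circ\varphi$ is $(A^*z_j)^m$, so
\[
\|A^*z_j\|^{2m}\le\beta_m\|C_\varphi f_j\|^2\to0.
\]
Thus $A^*$, and with it $A$, is compact.
\end{proof}

\section{Examples}

When all $\beta_n$ are positive, $M_0(y)^2$ is the norm on $\ell^2$ of the matrix
\[
H_y(i,n)=G_y(i,n)/\sqrt{\beta_i\beta_n}.
\]

\subsection{A scale containing the Segal-Bargmann space}

\begin{theorem}\label{T:scale}
Let $s\ge1$ and $\Phi(t)=\sum_nt^n/(n!)^s$, and let $\varphi:E\to E$ be holomorphic. Then $C_\varphi$ is bounded on $\HH_\Phi(E)$ if and only if $\varphi(z)=Az+b$ with $\|A\|\le1$ and, in case $s<2$, there is a constant $L$ such that
\begin{equation}\label{E:scale}
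|\langle Ay,b\rangle|^2\le L\,(1-\|Ay\|^2)^{2-s}\qquad\text{for all unit vectors }y.
\end{equation}
\end{theorem}

For $s=1$, condition \eqref{E:scale} says that $A^*b\in\operatorname{ran}(I-A^*A)^{1/2}$, so we recover the criterion of Theorem \ref{T:Le}. For finite-dimensional $E$, compare \cite{AA,DK,DKL}.

\begin{proof}
By Lemma \ref{L:affine} and Proposition \ref{P:slices}, we must decide when $\sup_y\|H_y\|$ is finite. Put $\theta=1-s/2$. Since $\Phi^{(n)}(0)=(n!)^{1-s}$ is non-increasing,
\[
(n!)^{1-s}\le\Phi^{(n)}(\|b\|^2)\le e^{\|b\|^2}(n!)^{1-s}.
\]
The terms $l=n$ in \eqref{E:G} give $H_y(n,n)\ge\sigma^n$ and $H_y(n,n+1)\ge\sigma^n\gamma(n+1)^\theta$. Suppose that $C_\varphi$ is bounded. The first bound gives $\|A\|\le1$. If $s<2$ and $\sigma=1$, the second gives $\gamma=0$. If $s<2$ and $\sigma<1$, take $n=\lfloor\sigma/(1-\sigma)\rfloor$. Then $\sigma^n\ge1/e$ and $n+1\ge1/(2-2\sigma)$, and \eqref{E:scale} follows.

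Conversely, assume the stated conditions. By \eqref{E:G}, $H_y$ is a sum, over $u,v\ge0$, of matrices supported on the positions $(l+u,l+v)$, $l\ge0$. The norm of each summand is the supremum of its entries. Since $(l+u+v)!\,l!\ge(l+u)!\,(l+v)!$, these entries are at most
\[
e^{\|b\|^2}\frac{\sigma^l\gamma^{u+v}}{u!\,v!}\Big(\frac{(l+u)!}{l!}\cdot\frac{(l+v)!}{l!}\Big)^\theta.
\]
If $s\ge2$, then $\theta\le0$, and we get $\|H_y\|\le\exp(\|b\|^2+2\|b\|)$. If $s<2$ and $\sigma=1$, then $\gamma=0$ and $\|H_y\|\le e^{\|b\|^2}$. If $s<2$ and $\sigma<1$, use $\sigma^l\le\sigma^{2\theta l}$ and $\binom{l+u}u\sigma^l(1-\sigma)^u\le1$. The entries are then at most $e^{\|b\|^2}L^{(u+v)/2}(u!\,v!)^{-s/2}$, which is summable in $u$ and $v$ and does not depend on $y$.
\end{proof}

\subsection{Reproducing kernels do not suffice}\label{SS:kernels}
Let $E=\mathbb C$ and $\Psi=\Phi$, with $\alpha_n=1/n!$ for even $n$ and $\alpha_n=1/(n!)^2$ for odd $n$. Let $\varphi(z)=(z+1)/2$. Since $e^t/2\le\Phi(t)\le e^t$ for $t\ge0$, the quotient $\Phi(|\varphi(z)|^2)/\Phi(|z|^2)$ is bounded. However, for odd $n$ the coefficient of $z^n$ in $\varphi^{n+1}$ shows that
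\[
\frac{\|C_\varphi z^{n+1}\|^2}{\|z^{n+1}\|^2}\ge\frac{(n+1)^2\alpha_{n+1}}{4^{n+1}\alpha_n}=\frac{(n+1)!}{4^{n+1}}.
\]
So $C_\varphi$ is unbounded.

\subsection{The constant in dimension one}\label{SS:four}
Let $E=F=\mathbb C$, $0<\varepsilon,\delta<1$ and $N\ge1$. The probability measure $d\mu(u)=\Gamma(\varepsilon)^{-1}(\log(1/u))^{\varepsilon-1}du$ on $(0,1)$ has $k$th moment $(k+1)^{-\varepsilon}$. Put
\begin{gather*}
\varphi(z)=1+\delta z,\qquad\Phi(t)=\int_0^1e^{u(t-1)/\delta}\,d\mu(u),\\
\beta_n=\frac{(n+1)^{1-\varepsilon}}{(n!)^2}\quad(n\le N),\qquad\beta_n=\frac{4^n}{\delta\,n!}\quad(n>N).
\end{gather*}
The generating function of $G=G_y$ is $\int\exp(u(\zeta+\eta+\delta\zeta\eta))\,d\mu(u)$. Hence $G(n,n)\le2^n/n!$, and $G(i,n)\to(i+n+1)^{-\varepsilon}/(i!\,n!)$ as $\delta\to0$. Since $G(i,n)^2\le G(i,i)G(n,n)$, the terms with $n>N$ contribute at most $\delta$ to each $B_i(y)$. Therefore
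\[
\limsup_{\delta\to0}B(\varphi)\le\sup_i\,(2i+1)^\varepsilon\sum_{n\ge i}(n+1)^{-1-\varepsilon}\le2^\varepsilon(1+1/\varepsilon).
\]
On the other hand, for $1\le k,l\le N$,
\[
\lim_{\delta\to0}H_y(k-1,l-1)\ge\frac{2^{-\varepsilon}}{\sqrt{kl}}\Big(\frac{\min(k,l)}{\max(k,l)}\Big)^{\varepsilon/2}.
\]
Testing on the vector $(k^{-1/2})_{k\le N}$ gives $\liminf_{\delta\to0}\|C_\varphi\|^2\ge2^{2-\varepsilon}/\varepsilon-o(1)$ as $N\to\infty$. So any constant valid for $\dim E=1$ in Theorem \ref{T:bounded} is at least $4^{1-\varepsilon}/(1+\varepsilon)$. Letting $\varepsilon\to0$ shows that it is at least $4$.

\end{document}
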